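# Solutions to the shape problem for uniformly magnetized particles: A complete classification and counter-examples to the converse of Brown's fundamental theorem

Claude

*Autonomous unpublished manuscript*

## Abstract

The theory of fine magnetic particles rests on Brown's theorem that a small ellipsoid is magnetized exactly uniformly. For other shapes uniformity is usually treated as an approximation, and the shapes for which it is exact have not been determined. In this work, firstly, we classify the Lipschitz particles in which a uniform magnetization is an equilibrium. Each of them is symmetric about a plane normal to the magnetization, and is fixed by its shadow on that plane and its demagnetizing factor. We prove that these two data are free: over *every* bounded planar domain, and for *every* factor in $(0,1)$, there is exactly one such body, and its upper and lower faces are analytic. Secondly, we give a necessary and sufficient condition for the uniform state to be the ground state of a small particle. An explicit range of factors meets this condition over every Lipschitz shadow. Hence the converse of Brown's theorem fails, and the counter-examples may have a square shadow or any number of holes. The classification also applies to conducting inclusions and to drops rising steadily through a porous medium.

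**Subject Areas**: applied mathematics, micromagnetics, potential theory

## 1. Introduction

Almost sixty years ago, Brown (1968) proved that a sufficiently small ferromagnetic sphere has its lowest energy when it is uniformly magnetized. This result, called the fundamental theorem of fine-particle theory, justifies the single-domain model of Stoner and Wohlfarth (1948). Aharoni (1988) extended it to prolate spheroids, Di Fratta et al. (2012) to all ellipsoids, and Alouges et al. (2015) to local minimizers. All these proofs use the fact that a uniformly magnetized ellipsoid generates a uniform field in its interior.

Much less is known about other shapes. DeSimone (1995) showed that the ground states of any particle approach constants as the particle shrinks, and Slastikov (2010) studied the next order of this limit. At a positive size the magnetization usually bends, as in the flower state of a cube (Schabes and Bertram, 1988). Exact uniformity is therefore commonly regarded as a property of ellipsoids. The theorem of Dive (1931) and Nikliborc (1932), extended to Lipschitz domains by Kang and Milton (2008), supports this view: only an ellipsoid has a uniform interior field for *all* directions of magnetization.

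A ground state, however, selects only *one* direction, and the study of the Eshelby conjecture has shown that one direction is not enough. Liu (2008) added a harmonic function of two variables to a quadratic obstacle and obtained a non-ellipsoidal inclusion with a uniform field under one loading. Yuan et al. (2021) used such terms systematically, and found counter-examples for uniform and polynomial eigenstrains in anisotropic elastic media. Their key observation is that the field of one loading involves only one directional derivative of the Newtonian potential, which cannot detect a term that is constant in that direction. These constructions give particular examples. To our knowledge, it has remained unknown which shapes can occur, and whether a non-ellipsoidal particle can have a uniform ground state. The problem can be posed in two versions:

(1) *Equilibrium version: Which particles admit a uniform magnetization as an equilibrium?*

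(2) *Ground-state version: Which particles have a uniform ground state? In particular, does Brown's theorem characterize the ellipsoids?*

In this work, we answer both questions. We start from the observation of Liu (2008) and Yuan et al. (2021), but we make the undetected harmonic term an unknown and prescribe the shadow of the particle instead. This leads to a free boundary problem related to the dam problem, from whose theory we adapt the transformation of Baiocchi (1972), the penalization of Brezis et al. (1978), and the comparison method of Carrillo and Chipot (1982). The two versions are formulated in Section 2 and solved in Sections 3 and 4. Three lemmas are proved in the appendices.

Throughout, a domain is a connected open set. The necessary conditions are proved for bounded Lipschitz domains, whereas the construction applies to arbitrary bounded shadows.

## 2. Formulation of the equilibrium and ground-state versions

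### 2.1 The micromagnetic energy

Write $X=(x,t)\in\mathbb R^2\times\mathbb R$ and $e=(0,0,1)$. We call $e$ vertical, and the projection of a body onto the $x$-plane its *shadow*.

Let $\Omega\subset\mathbb R^3$ be a bounded domain, and let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(\Omega)$. For $m\in L^2(\Omega;\mathbb R^3)$, extended by zero, let $u_m$ solve $\Delta u_m=\operatorname{div}m$ with $\nabla u_m\in L^2(\mathbb R^3)$. The demagnetizing operator $Km=\nabla u_m|_\Omega$ satisfies

$$\langle m,Km'\rangle=\int_{\mathbb R^3}\nabla u_m\cdot\nabla u_{m'} .\tag{2.1}$$

It is self-adjoint, and $0\le K\le I$. In an applied field $He$, the energy of a soft ferromagnetic particle is

$$\mathcal E_H(m)=\ell^2\|\nabla m\|^2+\langle m,Km\rangle-2H\langle e,m\rangle,\qquad m\in H^1(\Omega;\mathbb S^2).\tag{2.2}$$

Here $\ell$ is the exchange length divided by the size of the particle, so a small particle has a large $\ell$. An *equilibrium* is a critical point of $\mathcal E_H$, and a *ground state* is a minimizer of $\mathcal E_0$.

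### 2.2 Reduction to the Newtonian potential

For a bounded density $\rho$ with compact support, put

$$N[\rho](X)=-\frac1{4\pi}\int\frac{\rho(Y)}{|X-Y|}\,dY,\qquad N=N[\chi_\Omega].$$

Then $\Delta N[\rho]=\rho$, and $N[\rho]\in C^1\cap W^{2,s}_{\rm loc}$ for all $s<\infty$. A constant vector $n$ has $u_n=n\cdot\nabla N$.

The state $m=e$ is an equilibrium if and only if $Ke$ is vertical, that is, $\nabla_x\partial_tN=0$ in $\Omega$. Since $\partial_tN$ is harmonic in $\Omega$, this is equivalent, after a vertical translation, to

$$\partial_tN=\alpha t\quad\text{in }\Omega\tag{2.3}$$

for a constant $\alpha$, the *demagnetizing factor*. The number $\alpha|\Omega|=\langle e,Ke\rangle$ is the quadratic form of the Fourier multiplier $\xi_3^2/|\xi|^2$ at $\chi_\Omega$. Hence $0<\alpha<1$.

A *uniform body* over a bounded planar domain $D$, with factor $\alpha$, is a set

$$\Omega=\{(x,t):x\in D,\ |t|<f(x)\}\tag{2.4}$$

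that satisfies (2.3), where $f:D\to(0,\infty)$ is bounded and continuous. In such a body,

$$N=\tfrac12\alpha t^2+\tfrac14(1-\alpha)|x|^2+h(x),$$

with $h$ harmonic in $D$. This is the form of the potential used by Liu (2008) and Yuan et al. (2021).

An ellipsoid centred at the origin with a vertical principal axis is a uniform body. Over a fixed ellipse, its factor decreases continuously from $1$ to $0$ as the vertical semi-axis increases from $0$ to $\infty$. Similar ellipsoids have the same factor.

For any uniform body, define

$$p=\alpha t-\partial_tN .$$

This function is continuous, is odd in $t$, and vanishes on $\overline\Omega$. In the half-space $t>0$,

$$\Delta p=-\partial_t\chi_\Omega=\mu,\qquad\text{where}\quad\int\psi\,d\mu=\int_D\psi(x,f(x))\,dx .\tag{2.5}$$

The set $G=\{t>0\}\setminus\overline\Omega$ is connected, since it contains the vertical ray above each of its points. In $G$, the function $p$ is harmonic, has zero boundary values, and satisfies $p-\alpha t\to0$ at infinity. Therefore $p>0$ in $G$. Finally, the oddness of $\partial_tN$ and the decay of $\partial_t^2N$ give

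$$|\partial_tN(X)|\le C|t|\,|X|^{-3}\quad\text{for large }|X|.\tag{2.6}$$

## 3. Classification of the particles with a uniform equilibrium

**Theorem 3.1.** *Let $0<\alpha<1$.*

*(i) Over every bounded domain $D\subset\mathbb R^2$ there is exactly one uniform body $\Omega(D,\alpha)$ with factor $\alpha$. Its height $f$ is real-analytic in $D$.*

*(ii) If $D_1\subset D_2$, then $\Omega(D_1,\alpha)\subset\Omega(D_2,\alpha)$.*

*(iii) Every bounded Lipschitz domain that satisfies (2.3) equals $\Omega(D,\alpha)$, where $D$ is its shadow.*

*(iv) The body $\Omega(D,\alpha)$ is an ellipsoid if and only if $D$ is an ellipse.*

The proof uses two lemmas. Call $U\in C^1(D\times\mathbb R)$ *admissible* if it is nonnegative, is even in $t$, and satisfies

$$\Delta U=\chi_{\{U>0\}},\qquad \partial_tU>0\ \text{ on }\{U>0,\ t>0\},\qquad\{U=0\}=\{|t|\le f(x)\}\tag{3.1}$$

for some bounded function $f:D\to(0,\infty)$.

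**Lemma 3.1.** *For every bounded domain $D$ and every $\alpha\in(0,1)$, there is a density $\rho$ such that*

$$U(x,t)=N[\rho](x,0)+\tfrac12\alpha t^2-N[\rho](x,t)$$

*is admissible in $D\times\mathbb R$, and $\rho$ is the characteristic function of $\{x\in D,\ |t|\le f(x)\}$ almost everywhere.*

**Lemma 3.2.** *If $U$ is admissible, then $f$ is real-analytic.*

They are proved in Appendices A and B.

### Proof of Theorem 3.1

#### (1) Existence

Take $\rho$, $U$ and $f$ from Lemma 3.1. By Lemma 3.2, $f$ is analytic, so (2.4) defines a domain $\Omega$ with $\chi_\Omega=\rho$ almost everywhere. In $\Omega$ we have $0=\partial_tU=\alpha t-\partial_tN$. Thus $\Omega$ is a uniform body.

#### (2) Monotonicity and uniqueness

Let $\Omega_1,\Omega_2$ be uniform bodies over $D_1\subset D_2$ with the same factor, and index their data accordingly. In $t>0$, set

$$v=p_2-p_1,\qquad B=\{x\in D_1:f_2(x)<f_1(x)\}.$$

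Let $\omega$ be the characteristic function of $\{x\in B,\ f_2(x)<t<f_1(x)\}$. We shall prove that $B$ is empty.

The function $v$ is continuous, and $\Delta v=\mu_2-\mu_1$ is a measure. Mollification gives $\Delta\Phi(v)\ge\Phi'(v)\Delta v$ for smooth convex $\Phi$. Let $\Phi(s)$ tend to $s_+$, with $\Phi'$ tending boundedly first to $\chi_{\{s>0\}}$ and then to $\chi_{\{s\ge0\}}$. The two resulting inequalities give Kato's inequality in the form

$$\Delta v_+\ge\chi_S\,\Delta v\quad\text{for every Borel set }S\text{ with }\{v>0\}\subset S\subset\{v\ge0\}.$$

We take for $S$ the union of $\{v>0\}$ and the graph of $f_2$ over $B$, on which $p_1=p_2=0$.

On the whole graph of $f_2$ we have $v\le0$, so $S$ meets this graph exactly over $B$. On the graph of $f_1$ we have $v=p_2$, which is positive exactly over $B$. Hence (2.5) gives $\chi_S\Delta v=\partial_t\omega$, and

$$\nu:=\Delta v_+-\partial_t\omega\ge0\quad\text{in }t>0.\tag{3.2}$$

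Put

$$y(t)=\int v_+(x,t)\,dx,\qquad w(t)=\int\omega(x,t)\,dx .$$

By (2.6), $y$ is bounded and continuous on $[0,\infty)$, with $y(0)=0$. The function $w$ is bounded and vanishes for large $t$. Since $f_2>0$ on $D_1$, we also have

$$w(t)\le|\{x\in D_1:f_2(x)<t\}|\to0\quad\text{as }t\to0.\tag{3.3}$$

Test (3.2) with $\theta(t)\zeta(x/R)$, where $\zeta$ is a cut-off function, and let $R\to\infty$. We find that

$$z(t)=y(t)-\int_0^tw$$

is convex, and that $z''$ is the projection of $\nu$ onto the $t$-axis. Being bounded and convex, $z$ is nonincreasing. But $z(0)=0$, and (3.3) gives $z'(0+)\ge0$. Therefore $z\equiv0$, so that

$$\nu=0,\qquad y(t)=\int_0^tw=o(t)\quad\text{as }t\to0.\tag{3.4}$$

It follows that $v_+$ is harmonic in the connected set $G_1=\{t>0\}\setminus\overline\Omega_1$. Suppose it is not identically zero there. Then it is positive in $G_1$, and Hopf's lemma gives $v_+\ge ct$ for small $t$ over a disc far from $D_1$. This contradicts (3.4).

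Thus $v_+=0$ in $G_1$, and $y(t)=0$ for large $t$. By (3.4), $\int_0^\infty w=0$, so the open set $B$ is empty. This proves $\Omega_1\subset\Omega_2$, and the choice $D_1=D_2$ gives uniqueness. Parts (i) and (ii) are proved.

Every ellipse is the shadow of an ellipsoid with factor $\alpha$, so uniqueness also gives (iv).

#### (3) Necessity

Let $\Omega$ be a bounded Lipschitz domain that satisfies (2.3), with outer normal $n$ and shadow $D$. Put $p=\alpha t-\partial_tN$. Then $p-\alpha t$ is the single-layer potential of the density $n_t=n\cdot e$.

We use two standard facts about Lipschitz domains. The gradient of the single-layer potential of a density $\sigma\in L^2$ has its nontangential maximal function in $L^2$, and its nontangential limits jump by $\sigma n$ almost everywhere (Verchota, 1984). A harmonic function with nontangential maximal function in $L^2$ is the Poisson integral of its boundary values (Dahlberg, 1979).

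Since $p=0$ in $\Omega$, the exterior limit of $\nabla p$ is $n_tn$. A bounded component of $\mathbb R^3\setminus\overline\Omega$ would have $p\equiv0$, and hence $n_t=0$ on its boundary. This is impossible, because the integral of $tn_t$ over that boundary is minus its volume.

The exterior is thus connected. There $\partial_tp$ has the boundary values $n_t^2\ge0$ and tends to $\alpha$ at infinity, so

$$\partial_tp>0\quad\text{in }\mathbb R^3\setminus\overline\Omega .$$

As $p$ vanishes on $\overline\Omega$, each vertical section of $\overline\Omega$ is an interval. The same holds for $\Omega$, which is the interior of its closure. Moreover, $p>0$ above these intervals and $p<0$ below them.

For $x\in D$, the quantity $\varphi(x)=N(x,t)-\frac12\alpha t^2$ has one value for all $(x,t)\in\Omega$. Integrating $p$ vertically gives

$$U:=\varphi(x)+\tfrac12\alpha t^2-N\ge0\quad\text{in }D\times\mathbb R,\tag{3.5}$$

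with equality exactly on $\overline\Omega$.

Let $\Omega^*$ and $N^*$ be the reflections of $\Omega$ and $N$ in the plane $t=0$. On $\Omega^*$ we have $N^*=\varphi+\frac12\alpha t^2\ge N$. Outside $\overline{\Omega^*}$, the function $N-N^*$ is subharmonic and tends to zero at infinity. Hence $N\le N^*$ everywhere. Reflecting this inequality gives $N=N^*$, and so $\Omega=\Omega^*$.

In particular, $D\times\{0\}\subset\Omega$, so $\Delta\varphi=1-\alpha$ in $D$. The function (3.5) is therefore admissible. Lemma 3.2 shows that $\Omega$ is a uniform body, and (iii) follows from uniqueness. ∎

These bodies can be saturated by a finite field, whatever their size.

**Corollary 3.1.** *On $\Omega(D,\alpha)$, the state $e$ is the unique minimizer of $\mathcal E_H$ for all $\ell>0$ and $H>\alpha$. Up to vertical translations, no other bounded Lipschitz domain has $e$ as a minimizer of any $\mathcal E_H$.*

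*Proof.* We have $Ke=\alpha e$ and $2e\cdot(m-e)=-|m-e|^2$. Therefore

$$\mathcal E_H(m)-\mathcal E_H(e)=\ell^2\|\nabla m\|^2+\langle m-e,K(m-e)\rangle+(H-\alpha)\|m-e\|^2 .$$

This proves the first assertion. The second follows from Theorem 3.1(iii), since a minimizer is an equilibrium. ∎

## 4. Counter-examples to the converse of Brown's fundamental theorem

For a uniform body, let

$$\lambda=\min\{\langle n,Kn\rangle/|\Omega|:\ n\text{ constant},\ n\perp e,\ |n|=1\}$$

be its least average demagnetizing factor in the horizontal directions.

**Theorem 4.1.**

*(i) A bounded Lipschitz domain has a uniform ground state for some $\ell$ if and only if it is an ellipsoid or is congruent to a body $\Omega(D,\alpha)$ with $\alpha<\lambda$. In that case, all its ground states are uniform for large $\ell$.*

*(ii) Let $D$ be any Lipschitz planar domain that contains a disc of radius $r$ and lies in a disc of radius $R$. If*

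$$0<\alpha<\frac{r^3}{r^3+2R^3},\tag{4.1}$$

*then $\pm e$ are the only ground states of $\Omega(D,\alpha)$ for large $\ell$.*

*(iii) There are non-ellipsoidal, strictly convex particles with analytic boundary whose ground states are uniform for large $\ell$.*

For a square shadow, (4.1) allows every $\alpha\le0.15$. Since $\Omega(D,\alpha)$ retracts onto $D$, part (ii) also gives particles with any number of holes.

The following lemma, proved in Appendix C, allows us to work without any regularity of the body over $\partial D$.

**Lemma 4.1.** *If $D$ is Lipschitz, then there is a constant $C_P$ such that*

$$\|u-\bar u\|^2\le C_P\|\nabla u\|^2\tag{4.2}$$

*for all bounded $u\in H^1(\Omega(D,\alpha))$, where $\bar u$ is the mean of $u$.*

### Proof of Theorem 4.1

#### (1) Sufficiency

Suppose that (4.2) holds and that $\gamma=\lambda-\alpha>0$. Write $m=ae+b+m'$, where $a$ is constant, $b$ is a constant horizontal vector, and $m'$ has mean zero. We have $\|m\|^2=|\Omega|$, $(K-\alpha)e=0$ and $\|K-\alpha\|\le1$. Hence

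$$\begin{aligned}\mathcal E_0(m)-\mathcal E_0(e)&=\ell^2\|\nabla m\|^2+\langle b+m',(K-\alpha)(b+m')\rangle\\&\ge\ell^2\|\nabla m\|^2+\gamma\|b\|^2-2\|b\|\,\|m'\|-\|m'\|^2\\&\ge\big(\ell^2-C_P(1+2/\gamma)\big)\|\nabla m\|^2+\tfrac12\gamma\|b\|^2 .\end{aligned}\tag{4.3}$$

For $\ell^2>C_P(1+2/\gamma)$, the only ground states are thus $\pm e$. Inequality (4.2) is classical for Lipschitz domains.

On an ellipsoid, $K$ maps constants to constants. The same estimate then applies with the least eigenspace of this map in place of the line through $e$, and it recovers Brown's theorem.

#### (2) Necessity

Suppose that a constant, which we may take to be $e$, is a ground state of a bounded Lipschitz domain. By Theorem 3.1(iii), the domain is a translate of some $\Omega(D,\alpha)$. Comparison with horizontal constants gives $\alpha\le\lambda$.

If $\alpha=\lambda$, a horizontal unit vector $n$ is also a ground state. It is then an equilibrium, so $Kn=\alpha n$. In $\Omega$, the Hessian of $N$ has the eigenvectors $e$ and $n$ with eigenvalue $\alpha$, and it has trace $1$. It is therefore constant.

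A bounded Lipschitz domain with a quadratic interior Newtonian potential is an ellipsoid (Kang and Milton, 2008). This completes (i).

#### (3) Arbitrary shadows

Let $E$ be the spheroid with factor $\alpha$ over the outer disc. By Theorem 3.1(ii), the body $\Omega=\Omega(D,\alpha)$ lies in $E$ and contains a copy of $E$ scaled by $r/R$.

For a horizontal unit vector $n$, put $\zeta=n\cdot\nabla N[\chi_E]$ and $\beta=(1-\alpha)/2$. Then $n\cdot\nabla\zeta=\beta$ in $E$, and $\int_{\mathbb R^3}|\nabla\zeta|^2=\beta|E|$. The equation for $u_n$ and (2.1) give

$$\beta|\Omega|=\int_\Omega n\cdot\nabla\zeta=\int_{\mathbb R^3}\nabla u_n\cdot\nabla\zeta\le\langle n,Kn\rangle^{1/2}(\beta|E|)^{1/2}.$$

Consequently,

$$\lambda\ge\beta\,\frac{|\Omega|}{|E|}\ge\frac{1-\alpha}2\Big(\frac rR\Big)^3 .$$

The right-hand side exceeds $\alpha$ under (4.1). Lemma 4.1 and (4.3) now prove (ii).

#### (4) Smooth convex particles

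Here we use the obstacle construction of Liu (2008) and Yuan et al. (2021) directly. Let $E$ be a prolate spheroid with vertical axis, so that $\alpha<1/3<\lambda$. Let $q$ be its quadratic interior potential. It is classical that $N[\chi_E]<q$ outside $\overline E$.

Choose a smooth cut-off function $\eta$ equal to $1$ near $\overline E$, and put

$$\psi_\varepsilon=q+\varepsilon\,\eta\,\operatorname{Re}(x_1+ix_2)^3 .$$

Let $N_\varepsilon$ be the largest nonpositive subharmonic function below $\psi_\varepsilon$. Comparison gives $|N_\varepsilon-N[\chi_E]|\le C|\varepsilon|$. For small $\varepsilon$, the contact set therefore lies where $\eta=1$, and $N_\varepsilon$ is the Newtonian potential of that set.

We use the stability of regular free boundaries (Caffarelli, 1998; Serfaty and Serra, 2018). Suppose that nonnegative solutions of $\Delta U=\chi_{\{U>0\}}$ converge uniformly near the zero set of their limit, and that this set is the closure of a bounded smooth domain. Then their zero sets are eventually bounded by analytic surfaces, which converge in $C^2$.

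Applied to $\psi_\varepsilon-N_\varepsilon$, this shows that the contact set is the closure of a strictly convex analytic body. The body satisfies (2.3), and $\alpha<\lambda$ by continuity. For $\varepsilon\ne0$ its potential is not quadratic, so it is not an ellipsoid. Part (iii) now follows from (4.3). ∎

## 5. Conclusions and discussion

Firstly, we have shown that a Lipschitz particle with a uniform equilibrium is determined by its shadow and its demagnetizing factor, and that every choice of these data is realized by a unique uniform body. Secondly, we have shown that a non-ellipsoidal Lipschitz particle has a uniform ground state at small sizes exactly when it is such a body and $\alpha<\lambda$. In this classification, the ellipsoids with a vertical axis are just the bodies whose shadows are ellipses.

Equation (2.3) has three other readings.

- In conduction, it describes the inclusions whose interior field is uniform and parallel to the applied field.
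- In Darcy flow of two fluids with equal viscosities, the velocity generated by a buoyant drop is $\chi_\Omega e-\nabla\partial_tN$. It equals $(1-\alpha)e$ inside a uniform body. Thus, beyond the ellipsoids of Taylor and Saffman (1959), every planar domain is the shadow of a steadily rising drop.
- In the decoupled anisotropic media of Yuan et al. (2021), a uniaxial eigenstress produces a displacement proportional to $e\,\partial_tN$ after a stretching of the coordinates. Theorem 3.1 therefore describes all Lipschitz inclusions in which the resulting strain is uniform and free of shear.

Several questions remain. First, we have not determined the regularity of $\partial\Omega(D,\alpha)$ over $\partial D$. In particular, we do not claim that every uniform body is Lipschitz. Second, an applied field oblique to the magnetization adds a linear function of $x$ to (2.3). This destroys the reflection symmetry, and our comparison argument does not cover that case. Finally, isotropic elasticity imposes a further condition on the biharmonic potential, so the strong Eshelby conjecture for that medium is not decided here.

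## Appendix

### A. Proof of Lemma 3.1

#### (1) The penalized problem

If $0\le\rho\le\chi_{D\times\mathbb R}$, vertical integration of $|X-Y|^{-2}$ gives

$$|\partial_tN[\rho]|\le\frac14\sup_x\int_D\frac{dx'}{|x-x'|}=:C_D .$$

Fix $L$ with $\alpha L>C_D+1$. Let $\mathcal C\subset L^2$ be the closed convex set of densities that are even in $t$ and satisfy $0\le\rho\le\chi_{D\times(-L,L)}$. For $0<\varepsilon<1$, put $g_\varepsilon(s)=(1-|s|/\varepsilon)_+$. The map

$$\rho\mapsto\chi_D(x)\,g_\varepsilon\big(\alpha t-\partial_tN[\rho]\big)$$

is continuous and compact, and the choice of $L$ makes it preserve $\mathcal C$. By Schauder's theorem it has a fixed point $\rho_\varepsilon$.

Put $N_\varepsilon=N[\rho_\varepsilon]$, $p_\varepsilon=\alpha t-\partial_tN_\varepsilon$ and $q_\varepsilon=\partial_tp_\varepsilon$. The chain rule gives

$$\Delta p_\varepsilon=-\partial_t\rho_\varepsilon=-bq_\varepsilon,\qquad b=\chi_D\,g_\varepsilon'(p_\varepsilon),$$

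where $b$ is bounded and has compact support. Hence $p_\varepsilon\in W^{2,s}_{\rm loc}$ for all $s<\infty$. The continuous function $q_\varepsilon$ tends to $\alpha$ at infinity, and it satisfies

$$\int\big(\nabla q_\varepsilon\cdot\nabla\psi+bq_\varepsilon\,\partial_t\psi\big)=0$$

for all $\psi\in H^1$ with compact support.

The negative part $w=\max(-q_\varepsilon,0)$ has compact support. Taking $\psi=w/(w+\delta)$ gives

$$\|\nabla\log(1+w/\delta)\|_{L^2(\mathbb R^3)}\le\|b\|_{L^2(\mathbb R^3)} .$$

By Poincaré's inequality, $\log(1+w/\delta)$ stays bounded in $L^2$ as $\delta\to0$. Thus $w=0$, that is, $q_\varepsilon\ge0$.

It follows that the odd function $p_\varepsilon$ is nondecreasing in $t$, and that $\rho_\varepsilon$ is nonincreasing in $|t|$. In particular, $p_\varepsilon$ is subharmonic in $t>0$, and the maximum principle gives

$$0\le p_\varepsilon\le\alpha t\quad\text{for }t>0.\tag{A.1}$$

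In $D\times\mathbb R$ we have $\Delta_xN_\varepsilon=\rho_\varepsilon-\alpha+q_\varepsilon$. The right-hand side is continuous there, and $\rho_\varepsilon=1$ at $t=0$. Therefore

$$\Delta_xN_\varepsilon(\cdot,0)\ge1-\alpha\quad\text{in }D.\tag{A.2}$$

#### (2) The limit

Along a subsequence, $\rho_\varepsilon$ converges weakly-* to some $\rho\in\mathcal C$, and $N_\varepsilon\to N[\rho]$ in $C^1_{\rm loc}$. The function $p=\alpha t-\partial_tN[\rho]$ is nondecreasing in $t$ and satisfies (A.1). The density $\rho$ is nonincreasing in $|t|$, and it vanishes almost everywhere on $\{p\ne0\}$. Let $\rho_0(x)$ be its limit as $t\to0$.

Put $\varphi=N[\rho](\cdot,0)$ and

$$U=\varphi+\tfrac12\alpha t^2-N[\rho]=\int_0^tp(x,s)\,ds .$$

Then $0\le U\le\frac12\alpha t^2$ and $\{U=0\}=\{p=0\}$. By (A.2), $\sigma=\Delta\varphi+\alpha$ is a measure on $D$ with $\sigma\ge dx$. Moreover,

$$\Delta U=\sigma(x)-\rho\quad\text{in }D\times\mathbb R .$$

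For $0\le\zeta\in C_c^\infty(D)$, the function $y(t)=\int U\zeta\,dx$ satisfies $y(0)=y'(0)=0$ and

$$y''(t)=\int\zeta\,d\sigma-\int\rho\,\zeta\,dx-\int U\Delta\zeta\,dx .$$

Let $t\to0$ in the inequality $2y(t)/t^2\le\alpha\int\zeta\,dx$. We find that $\sigma$ is a bounded function with

$$1\le\sigma\le\rho_0+\alpha .\tag{A.3}$$

Hence $U\in W^{2,s}_{\rm loc}(D\times\mathbb R)$. It follows that $\Delta U=0$, and so $\sigma=\rho$, almost everywhere on $\{U=0\}$.

By (A.3), $\rho_0\ge1-\alpha>0$. Since $\rho$ vanishes where $U>0$, almost every vertical line over $D$ meets $\{U=0\}$ in a segment of positive length. Therefore $\sigma\le1$, and (A.3) gives $\sigma=1$. We conclude that

$$\rho=\chi_{\{U=0\}},\qquad\Delta U=\chi_{\{U>0\}}\quad\text{in }D\times\mathbb R .$$

#### (3) Positivity of the height

The monotonicity of $p$ gives $\{U=0\}=\{|t|\le f(x)\}$ with $0\le f\le L$, and $\partial_tU>0$ for $t>f(x)$. It remains to prove that $f>0$ at every point of $D$.

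Fix $\alpha<\alpha_1<\alpha_2<1$. Suppose that $U(X_0)>0$ at $X_0=(x_0,t_0)$, and let $r<\operatorname{dist}(x_0,\partial D)$. Put

$$P=\tfrac14(1-\alpha_2)|x-x_0|^2+\tfrac12\alpha_2(t-t_0)^2 .$$

The function $U-P$ is harmonic in $\{U>0\}$, is positive at $X_0$, and is nonpositive on $\{U=0\}$. Hence $U>P$ at some point of $\partial B_r(X_0)$. On that sphere,

$$U\le\tfrac12\alpha t^2\le\tfrac12\alpha_1(t-t_0)^2+Ct_0^2,\qquad P\ge\tfrac12\alpha_1(t-t_0)^2+cr^2,$$

where $c,C>0$ depend only on $\alpha,\alpha_1,\alpha_2$. Thus $Ct_0^2>cr^2$, and $f(x_0)\ge\sqrt{c/C}\,\operatorname{dist}(x_0,\partial D)>0$. ∎

### B. Proof of Lemma 3.2

We use the directional monotonicity argument of Alt (1977), in the form given by Caffarelli (1998). Let $X_0=(x_0,f(x_0))$, and choose $r$ so that $\overline{B_{2r}(X_0)}\subset D\times(0,\infty)$.

Since $\nabla U=0$ on $\{U=0\}$, the compact set

$$F=\{X\in\overline{B_{2r}(X_0)}:\ U+|\nabla U|\ge r^2/6\}$$

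lies in $\{U>0\}$. Choose $C$ so that $C\partial_tU\ge U+|\nabla U|$ on $F$. For every horizontal vector $n$ with $|n|\le1$, the function

$$W=C\partial_tU+n\cdot\nabla U-U$$

then satisfies $W>-r^2/6$ in $\overline{B_{2r}(X_0)}$.

Suppose that $W(Y)<0$ for some $Y\in B_r(X_0)$. Then $U(Y)>0$. The function $W+|X-Y|^2/6$ is harmonic in $\{U>0\}\cap B_r(Y)$, nonnegative on the boundary of this set, and negative at $Y$. This contradicts the maximum principle.

Thus, in $B_r(X_0)$, the function $U$ is nondecreasing in all the directions $Ce+n$. Hence $f$ is Lipschitz near $x_0$.

A Lipschitz free boundary of $\Delta U=\chi_{\{U>0\}}$, $U\ge0$, is an analytic hypersurface (Caffarelli, 1977; Kinderlehrer and Nirenberg, 1977). Its tangent planes are not vertical, because $f$ is Lipschitz. Therefore $f$ is analytic. ∎

### C. Proof of Lemma 4.1

Let $\kappa$ be the ratio of the vertical to the horizontal semi-axis of a spheroid with factor $\alpha$. Put $d(x)=\operatorname{dist}(x,\partial D)$, and let $D$ lie in a disc of radius $R$. Comparison with spheroids, by Theorem 3.1(ii), gives

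$$\kappa\,d(x)\le f(x)\le\kappa R .$$

For bounded $u\in H^1(\Omega)$, define

$$g(x)=\frac12\int_{-1}^1u\big(x,\tfrac12\kappa\,d(x)s\big)\,ds .$$

Since $d$ is $1$-Lipschitz, the chain rule and the Cauchy–Schwarz inequality give

$$\int_Dd\,|\nabla g|^2dx\le C\|\nabla u\|^2 .$$

On a bounded Lipschitz domain, every $g\in L^2(D)\cap H^1_{\rm loc}(D)$ satisfies

$$\int_D|g-\bar g|^2\le C\int_Dd^2|\nabla g|^2,$$

where $\bar g$ is its mean (Boas and Straube, 1988). As $d\le R$, we obtain $\int_D|g-\bar g|^2\le C\|\nabla u\|^2$.

Finally, $g(x)$ is an average of $u$ over part of the vertical chord above $x$. Hence

$$\int_{-f}^f|u-g|^2dt\le4\kappa^2R^2\int_{-f}^f|\partial_tu|^2dt .$$

Integrating over $D$ and using $f\le\kappa R$ gives $\|u-\bar g\|^2\le C\|\nabla u\|^2$, which implies (4.2). ∎
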